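# Thermally activated escape in biased correlated Gaussian disorder potentials in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, a small bias exponentially reduces the disorder-averaged mean escape time (MET) of an overdamped particle in a quenched Gaussian potential. We solve the corresponding problem in dimension $d\ge2$ for a class of isotropic covariances, which includes the Lorentzian in two and three dimensions. We prove that a fixed bias $E$ changes the low-temperature MET, and the far tail of the barrier height distribution, only by the finite factor $\exp(-\chi E^2/2)$. The coefficient $\chi$ is explicit and can have either sign. It is negative for the Lorentzian covariance in the plane, where a weak bias therefore slows the escape down. An exponential reduction with the one-dimensional scaling survives when the covariance decays sufficiently slowly.

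## I. Introduction

At low temperature, a Brownian particle in a frozen random landscape spends most of its time in rare deep traps [1,2]. The disorder-averaged mean escape time (MET) is therefore set by the far tail of the distribution of trap depths.

For one-dimensional Gaussian potentials this tail was obtained by the optimal fluctuation method (OFM) by Lopatin and Vinokur [3] and by Meerson [4]. Valov, Levi and Meerson [5] added a uniform bias $E$. For a monotonically decreasing covariance $\kappa$ and a small diffusion coefficient $D$ they found

$$\ln\langle T\rangle\simeq D^{-2}\max_{\ell>0}\,[\kappa(0)-\kappa(\ell)-ED\ell].\tag{1}$$

Any fixed bias thus shortens the MET by an exponentially large factor. They left higher dimensions as an open problem. The recent study [6] of disorder-averaged activation rates is also one-dimensional, and it concerns low barriers.

For $d\ge2$ the particle can walk around an obstacle, so a trap needs a closed ridge, whose shape is not known in advance. The closest earlier work here is that of Adler and Samorodnitsky [7], which builds on Ref. [8]. They expressed the probability that a centered Gaussian field is high on one set and low on another through energies of measures, at leading logarithmic order, and analyzed a sphere and its center. We use their idea of averaging the field against a measure on the enclosing set. The effect of a fixed bias, however, is invisible at that order. Here we determine it with a relative error that tends to zero.

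The particle obeys the Langevin equation

$$\dot x=-\nabla V+\sqrt{2D}\,\xi(t),\qquad V(x)=v(x)-Ex_1,\qquad x\in\mathbb R^d,\tag{2}$$

where $\xi$ is white noise and $E\ge0$. The field $v$ is centered, homogeneous, isotropic and Gaussian, with an infinitely differentiable covariance $\kappa(|x|)$. We choose units so that $\kappa(0)=1$.

Let $\Omega_\rho$ be the ball $|x|<\rho$. The barrier seen from the origin is the height of the lowest pass out of this ball:

$$\Delta V=B_\rho[V],\qquad B_\rho[U]=\inf_{\text{paths }0\to\partial\Omega_\rho}\ \max_{\text{path}}U-U(0).\tag{3}$$

We study $\mathcal P(u)=\mathrm{Prob}(\Delta V\ge u)$ and, as in Refs. [4,5], the averaged Kramers time $\langle T\rangle=\langle e^{\Delta V/D}\rangle$. We also consider the exact mean exit time $\mathcal T$ of the process (2) from $\Omega_\rho$, for a starting point uniformly distributed in the unit ball.

Let $d\theta$ be the uniform probability measure on unit vectors, and write $\mu=\theta\cdot\theta'$ and $s=|\theta-\theta'|$. Define

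$$K_j(r,r')=\int \mu^j\kappa(|r\theta-r'\theta'|)\,d\theta'\quad(j=0,1),\qquad F(r)=1-2\kappa(r)+K_0(r,r).\tag{4}$$

The function $F(r)$ is the variance of the difference between $v(0)$ and the mean of $v$ over the sphere $|x|=r$. We take $d\ge2$ and make two assumptions.

**(i)** $\kappa$ is a convex function of $r^2$ that vanishes at infinity. As a function of $r$ it is concave for $r<r_0$ and convex for $r>r_0$, for some $r_0$.

**(ii)** $F$ has a unique global maximum $F_*=F(R)>1$, and $F''(R)<0$.

Set

$$p=K_1,\qquad q=\partial_rK_1,\qquad \Gamma_j=\partial_r\partial_{r'}K_j,\qquad A=\Gamma_0-\Gamma_1-\tfrac12F''(R),$$

all evaluated at $r=r'=R$, and let

$$\chi=\frac{AR^2+2qR-p}{d\,(pA+q^2)}.\tag{5}$$

Our main result is that, for fixed $E$ and $\lambda\to\infty$,

$$\langle T\rangle=[1+o(1)]\;\mathcal N(\lambda)\exp\Big(\frac{F_*}{2D^2}-\frac{\chi E^2}{2}\Big),\qquad \lambda=\frac1D,\tag{6}$$

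$$\mathcal P(u)=[1+o(1)]\;\frac{\mathcal N(\lambda)}{\lambda\sqrt{2\pi F_*}}\exp\Big(-\frac{u^2}{2F_*}-\frac{\chi E^2}{2}\Big),\qquad \lambda=\frac u{F_*}.\tag{7}$$

The factor $\mathcal N$ does not depend on $E$, and $\ln\mathcal N=O(\lambda^\delta)$ for every $\delta>0$. **The ratio of the biased to the unbiased value of either quantity therefore tends to $e^{-\chi E^2/2}$.** For a bias that may grow as $D\to0$, with $ED\to0$, we prove

$$\ln\langle T\rangle,\ \ln\langle\mathcal T\rangle=\frac{F_*}{2D^2}-\Big[\frac\chi2+o(1)\Big]E^2+O(D^{-\delta}).\tag{8}$$

These statements hold uniformly for $R+1\le\rho\le\lambda^n$, with any fixed $n$. In particular, the sample may be so large that the bias blocks the upstream exit.

Section II solves the variational problem and gives examples. Section III controls the fluctuations around its solution and proves Eqs. (6)–(8). Section IV discusses the results, and the Appendix relates $\mathcal T$ to $T$.

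## II. Optimal Fluctuation Method

A configuration $h$ of the disorder has action $\frac12\|h\|^2$, where $\|\cdot\|$ is the norm of the Cameron–Martin space $\mathcal H$ [9]. For a finite signed measure $\sigma$, the scalar product obeys $(\kappa*\sigma,h)=\int h\,d\sigma$. This identity and its derivatives give $|h(x)|\le\|h\|$ and $|h|_2\le C\|h\|$. Here $|\cdot|_2$ is the supremum of a function and its derivatives up to second order. Positive constants $c,C$ may change from line to line, but never depend on $\rho$ or $\lambda$.

The functional $B_\rho$ is homogeneous of degree one, and adding a function $g$ changes it by at most $2\sup|g|$. We measure the potential in units of $\lambda$, set $\varepsilon=E/\lambda$, and maximize

$$\Phi(h;g,\varepsilon)=B_\rho[h+g-\varepsilon x_1]-\tfrac12\|h\|^2\tag{9}$$

over $h\in\mathcal H$. The usual OFM corresponds to $g=0$. The extra function $g$, which need not belong to $\mathcal H$, will represent the typical background disorder. We write $\eta=|g|_2$ on $\Omega_\rho$.

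### A. Zero bias

Given $h$, let $r(\theta)\in[0,\rho]$ be the first point at which $h(r\theta)$ is maximal. Every ray is an escape path, so

$$B_\rho[h]\le\int h(r(\theta)\theta)\,d\theta-h(0)=(h,h_r),\qquad h_r(x)=\int\kappa(|x-r(\theta)\theta|)\,d\theta-\kappa(|x|).$$

Hence

$$\Phi(h;0,0)\le\tfrac12\|h_r\|^2-\tfrac12\|h-h_r\|^2.\tag{10}$$

We now show that, under assumption (i), every function $r(\theta)$ satisfies

$$\|h_r\|^2\le\int\max\{F(r(\theta)),1\}\,d\theta.\tag{11}$$

We use the identities

$$|r\theta-r'\theta'|^2=s^2\,\frac{r^2+r'^2}{2}+\mu(r-r')^2=s^2\Big(\frac{r+r'}2\Big)^2+\frac{1+\mu}{2}(r-r')^2,$$

the second of which underlies the Dunkl–Williams inequality [10]. For $\mu\ge0$, the first identity and convexity in $r^2$ give

$$\kappa(|r\theta-r'\theta'|)\le\tfrac12[\kappa(sr)+\kappa(sr')].\tag{12}$$

For $\mu<0$, let $\hat\kappa$ equal $\kappa$ for $r\ge r_0$, and the tangent to $\kappa$ at $r_0$ for $r<r_0$. This is a convex decreasing majorant of $\kappa$. The second identity then gives Eq. (12) with $\hat\kappa$ on the right.

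Integrating over $\theta$ and $\theta'$, we obtain $\|h_r\|^2\le\int\hat F(r(\theta))\,d\theta$, where

$$\hat F(r)=1-2\kappa(r)+\int_{\mu\ge0}\kappa(sr)\,d\theta'+\int_{\mu<0}\hat\kappa(sr)\,d\theta'.$$

Since $s>\sqrt2$ when $\mu<0$, we have $\hat F=F$ for $r\ge r_0/\sqrt2$.

For smaller $r$, put $y=\sqrt2\,r/r_0\le1$, $\kappa_0=\kappa(r_0)$ and $j=r_0|\kappa'(r_0)|/2$. Then $\hat\kappa(\sqrt2\,r)=\kappa_0+2j(1-y)$ and $1\le\hat\kappa(0)=\kappa_0+2j$. Convexity in $r^2$ gives $\kappa(r)\ge\kappa_0+j(1-y^2/2)$. Therefore

$$\hat F(r)-1\le-2\kappa(r)+\tfrac12+\tfrac12\hat\kappa(\sqrt2\,r)\le-\kappa_0-j(y-y^2)\le0.$$

This proves Eq. (11). Since $F\le\hat F$, it also shows that $R>r_0/\sqrt2$.

Equations (10) and (11) give $\Phi(h;0,0)\le F_*/2$. Equality holds for the radial configuration

$$h_0(r)=K_0(r,R)-\kappa(r),$$

which is a well surrounded by a spherical ridge. Indeed,

$$(h_0,f)=Z(f)\equiv\int f(R\theta)\,d\theta-f(0),\qquad \|h_0\|^2=h_0(R)-h_0(0)=F_*.$$

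We need two more properties of $h_0$. First, the Cauchy–Schwarz inequality gives $h_0(r)-h_0(0)\le\sqrt{F_*F(r)}$, and $F(\infty)=1$. So, outside any neighborhood of $r=R$, the function $h_0$ stays below $h_0(R)$ by a fixed amount.

Second, differentiation of Eq. (4) gives the curvature of the ridge,

$$a\equiv-h_0''(R)=\Gamma_0-\tfrac12F''(R)>\Gamma_0 .$$

For $r,r'$ near $R$, Eq. (12) holds for all $\mu$. Expanding it to second order in $r-r'$ shows that the kernel $\partial_r\partial_{r'}\kappa(|r\theta-r'\theta'|)$ is nonnegative at $r=r'=R$. Hence $\Gamma_1\le\Gamma_0$, so $A=a-\Gamma_1>0$. Moreover, the integral operator on the sphere with this kernel has norm $\Gamma_0$. This operator is $\mathsf S\mathsf S^*$, where $\mathsf S$ maps $k\in\mathcal H$ to $\partial_rk(R\theta)$. Thus

$$\int[\partial_rk(R\theta)]^2d\theta\le\Gamma_0\|k\|^2,\qquad \Gamma_0<a.\tag{13}$$

We also have $p>0$, because $\kappa(sR)$ increases with $\mu$. The denominator in Eq. (5) is therefore positive.

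### B. Nonzero bias

#### 1. Localization of the trap

In a large sample $\varepsilon x_1$ is not uniformly small, so we must rule out very large traps that exploit the tilt. Consider any sequence along which $\varepsilon,\eta\to0$ and $\Phi\ge F_*/2-o(1)$. We claim that $h\to h_0$ in $\mathcal H$.

Escape along the positive $x_1$ axis gives $\Phi\le2\|h\|+2\eta-\frac12\|h\|^2$, so eventually $\|h\|\le5$. Fix $b>0$ and choose $\ell$ with $\kappa(\ell)\le b^2/50$. Suppose that $h>b$ at $N$ points with mutual distances at least $\ell$. Averaging over these points gives $b^2\le25[1/N+\kappa(\ell)]$, so $N\le50/b^2$. The set $\{h>b\}$ is therefore covered by a bounded number of balls of radius $\ell$.

These balls block a bounded total length of radii and of values of $x_2$. Hence there is a sphere $|x|=L\le C(b)$ that avoids them, together with a half-line running from it in the $+x_1$ direction. The sphere is connected because $d\ge2$. Follow a nearly optimal path for $h$ up to this sphere, then the sphere, then the half-line, stopping at $\partial\Omega_\rho$. This gives

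$$B_\rho[h+g-\varepsilon x_1]\le\max\{B_\rho[h],\ \|h\|+b\}+2\eta+\varepsilon L .$$

For small $b$ the second entry of the maximum is excluded, since $\|h\|-\frac12\|h\|^2\le\frac12<F_*/2$. So $\Phi(h;0,0)\to F_*/2$. By Eqs. (10), (11) and assumption (ii), $\|h-h_r\|\to0$ and $r(\theta)\to R$ in measure. The latter implies $h_r\to h_0$, which proves the claim.

#### 2. Expansion around the spherical ridge

Write $h=h_0+k$ with $\|k\|$ small, and put $f=k+g-\varepsilon x_1$. In angular integrals, functions are evaluated at $R\theta$. The norm $|f|_2$ refers to $\Omega_{R+1}$.

By Taylor's formula, the height of the ridge in direction $\theta$ is

$$m(\theta)\equiv\max_{r\le R+1}(h_0+f)(r\theta)=h_0(R)+f(R\theta)+\frac{[\partial_rf(R\theta)]^2}{2a}+O(|f|_2^3).\tag{14}$$

The maximum points form a closed surface, which every escape path must cross. Conversely, the particle can follow any ray to $r=R+1$, move around this sphere to the positive $x_1$ axis, and leave along that axis. The last two stages stay below the ridge. Therefore

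$$B_\rho[h_0+f]=\min_\theta m(\theta)-h_0(0)-f(0).\tag{15}$$

Let $\omega=\int m\,d\theta-\min m\ge0$ measure the unevenness of the ridge. Since $\|h\|^2=F_*+2Z(k)+\|k\|^2$ and $Z(x_1)=0$,

$$\Phi=\frac{F_*}2+Z(g)-\omega+\frac1{2a}\int(\partial_rf)^2d\theta-\frac12\|k\|^2+O(|f|_2^3).\tag{16}$$

Equation (13) now gives, for $h$ in a fixed neighborhood of $h_0$ and small $\varepsilon,\eta$,

$$\Phi\le\frac{F_*}2+Z(g)-\omega-c\|k\|^2+C(\varepsilon+\eta)^2.\tag{17}$$

Outside this neighborhood $\Phi\le F_*/2-c$, by the localization just proved.

To construct the optimal response, let

$$k_1(x)=\int\theta_1(\beta+\gamma\,\partial_R)\kappa(|x-R\theta|)\,d\theta,\qquad\beta=\frac{AR+q}{pA+q^2},\qquad\gamma=\frac{qR-p}{pA+q^2}.$$

By symmetry, $k_1(r\theta)=\theta_1(\beta+\gamma\partial_R)K_1(r,R)$. The coefficients solve $p\beta+q\gamma=R$ and $q\beta-A\gamma=1$. Consequently, on the sphere $r=R$,

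$$k_1-x_1=0,\qquad\partial_r(k_1-x_1)=a\gamma\theta_1.\tag{18}$$

Thus $\varepsilon k_1$ cancels the tilt along the ridge, and the ridge moves by $\varepsilon\gamma$ along the $x_1$ axis. The norm of $k_1$ is given by

$$\|k_1\|^2=\frac{\beta R+\gamma(1+a\gamma)}d=\chi+\frac{a\gamma^2}d.\tag{19}$$

To level the ridge at second order, let $k_2$ be the multiple of $\int(\theta_1^2-1/d)\kappa(|x-R\theta|)\,d\theta$ for which

$$k_2(R\theta)=-\tfrac12a\gamma^2(\theta_1^2-1/d).\tag{20}$$

To see that this multiple exists, write $\kappa(r)=\varphi(r^2)$. By the Funk–Hecke and Rodrigues formulas, the integral on the sphere $r=R$ equals $\theta_1^2-1/d$ times a positive multiple of

$$\int_{-1}^1\varphi''\big(2R^2(1-\mu)\big)(1-\mu^2)^{(d+1)/2}d\mu .$$

This is positive, since $\varphi$ is convex and cannot be affine on $[0,4R^2]$, an interval containing $r_0^2$.

The functions $h_0$, $k_1$ and $k_2$ are mutually orthogonal, and $k_1(0)=k_2(0)=0$. For $h^\varepsilon=h_0+\varepsilon k_1+\varepsilon^2k_2$ and $g=0$, Eq. (14) gives $m=h_0(R)+\varepsilon^2a\gamma^2/(2d)+O(\varepsilon^3)$. With Eq. (19), this yields

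$$\Phi(h^\varepsilon;0,\varepsilon)=\tfrac12F_*-\tfrac12\chi\varepsilon^2+O(\varepsilon^3).\tag{21}$$

The matching upper bound is

$$\sup_h\Phi(h;g,\varepsilon)\le\tfrac12F_*+Z(g)-\tfrac12\chi\varepsilon^2+C(\varepsilon^3+\varepsilon\eta+\eta^2).\tag{22}$$

By Eq. (17), it suffices to prove this for $\|k\|\le C(\varepsilon+\eta)$. The function $1+\varepsilon\beta\theta_1$ is a probability density, so $-\omega\le\varepsilon\beta\int\theta_1m\,d\theta$. Insert this in Eq. (16). Within the stated error, $\Phi-F_*/2-Z(g)$ is at most

$$\varepsilon\beta\int\theta_1(k-\varepsilon R\theta_1)\,d\theta+\frac1{2a}\int(\partial_rk-\varepsilon\theta_1)^2d\theta-\frac12\|k\|^2 .$$

This quadratic functional is concave by Eq. (13), and stationary at $k=\varepsilon k_1$ by Eq. (18). Its value there is $-\chi\varepsilon^2/2$, which proves Eq. (22).

#### 3. Examples

The covariances $\kappa=(1+r^2)^{-\alpha/2}$ satisfy (i) for every $\alpha>0$. With $t=r^2$ and $y=t/(1+t)$,

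$$\frac{dF}{dt}=\frac\alpha2(1+t)^{-1-\alpha/2}\,[2-\Psi(y)],\qquad\Psi(y)=\int s^2(1-y+ys^2)^{-1-\alpha/2}d\theta' .$$

The function $\Psi$ is strictly convex, with $\Psi(0)=2$, $\Psi'(0)<0$ and $\Psi(1)=\int s^{-\alpha}d\theta'$. If $\Psi(1)>2$, then $dF/dt$ has a single simple zero, after which $F$ decreases to 1, so (ii) holds. Otherwise $F$ increases to 1, and (ii) fails.

As a function of $\alpha$, $\Psi(1)$ is convex, equals 1 at $\alpha=0$ and diverges at $\alpha=d-1$. Hence (ii) holds exactly for $\alpha>\alpha_c$, where $\int s^{-\alpha_c}d\theta'=2$. This gives $\alpha_c\approx0.79$ for $d=2$ and $\alpha_c\approx1.69$ for $d=3$.

The Lorentzian $\alpha=2$, the main example of Ref. [5], is solvable in closed form for $d=2$. With $P_\pm=\sqrt{1+(r\pm r')^2}$,

$$K_0=\frac1{P_+P_-},\qquad K_1=K_0-\frac2{P_+(P_++P_-)}.$$

In terms of $z=\sqrt{1+4r^2}$ we have $F=1+1/z-8/(z^2+3)$. The maximum is at the positive root $z\approx15.613$ of $z^3=15z^2+9z+9$. Then $R\approx7.791$, $F_*\approx1.0316$, and

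$$p\approx5.634\times10^{-2},\quad q\approx-3.138\times10^{-3},\quad A\approx1.140\times10^{-3},\quad\chi\approx-2.4\times10^2.\tag{23}$$

The sign is insensitive to rounding, as the numerator of Eq. (5) is $0.0692-0.0489-0.0563$.

The opposite sign occurs for $\kappa=e^{-r^2/2}$ in $d=3$. This covariance satisfies (i) with $r_0=1$, and $F=1-2e^{-t/2}+(1-e^{-2t})/(2t)$. We have $F\le1$ for $t\le\frac12$ by Sec. II A, and for $\frac12\le t\le4$ because $e^{t/2}<4t$ there. For $t>4$ the function $2t^2dF/dt=2t^2e^{-t/2}-1+(1+2t)e^{-2t}$ has a negative derivative. So (ii) holds, with $t=R^2\approx10.97$ and $F_*\approx1.037$.

Up to terms of order $e^{-2t}<10^{-9}$, one has $K_0=e^{-(r-r')^2/2}/(2rr')$ and $K_1=K_0[1-1/(rr')]$. The numerator of Eq. (5) is then $\frac12(1-3/t)^2$, and $\chi\approx56$.

## III. Fluctuations Around the Optimal Configuration

### A. Exponential order

We use three standard properties of centered Gaussian measures.

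1. *Cameron–Martin formula* [9]. For $h\in\mathcal H$ and $\mathcal F\ge0$, $\langle\mathcal F[v]\rangle=\langle\mathcal F[h+v]\,e^{-(h,v)-\|h\|^2/2}\rangle$. In particular, $\mathrm{Prob}(v\in h+\mathcal A)\ge e^{-\|h\|^2/2}\,\mathrm{Prob}(v\in\mathcal A)$ if $\mathcal A=-\mathcal A$.
2. *Borell's inequality* [11]. If $\mathrm{Prob}(v\in\mathcal A)\ge\frac12$, then $X=\inf\{\|h\|:v-h\in\mathcal A\}$ obeys $\mathrm{Prob}(X^2/2>y)\le e^{-y}$.
3. *Šidák's inequality* [12]. For centered jointly Gaussian $\xi_i$, $\mathrm{Prob}(|\xi_i|\le b_i\text{ for all }i)\ge\prod_i\mathrm{Prob}(|\xi_i|\le b_i)$.

Let $\mathcal A$ consist of the functions $g$ with $|g|_2\le\ln\lambda$ on $\Omega_{\rho+2}$ and $Z(g)\le1/\lambda$. The first condition fails with probability at most $C\rho^de^{-c\ln^2\lambda}$. The second holds with probability at least $\frac12+c/\lambda$. So Borell's inequality applies for large $\lambda$.

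If $v=g+\lambda h$ with $g\in\mathcal A$, then

$$\lambda\Delta V=\lambda^2\Phi(h;g/\lambda,\varepsilon)+\tfrac12\|\lambda h\|^2 .$$

Suppose that, on some event $\mathcal E$, every such decomposition satisfies $\lambda^2\Phi\le\Lambda$. Then $\lambda\Delta V\le\Lambda+X^2/2$ on $\mathcal E$. Escape along the positive $x_1$ axis also gives $\lambda\Delta V\le2\lambda(\ln\lambda+X)$. Using the first bound for $X^2/2\le32\lambda^2$ and the second for larger $X$, we obtain

$$\langle e^{\lambda\Delta V}\mathbf 1_{\mathcal E}\rangle\le32\lambda^2e^\Lambda+1.\tag{24}$$

Take $\mathcal E$ to be the whole probability space. By Eq. (22), we can choose

$$\Lambda=\tfrac12F_*\lambda^2-\tfrac12\chi E^2+C(E^3/\lambda+E\ln\lambda+\ln^2\lambda).$$

This is the upper bound on $\langle T\rangle$ in Eq. (8).

For the lower bound, multiply $v$ by a smooth cutoff equal to 1 on $\Omega_{R+1}$, and expand it in a real Fourier series on a cube. The coefficients $\xi_i$, $i\in\mathbb Z^d$, have standard deviations at most $C_N(1+|i|)^{-N}$ for every $N$. Šidák's inequality with $b_i=c\lambda^{-1}(1+|i|)^{-d-1}$ gives

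$$-\ln\mathrm{Prob}\Big(\sup_{\Omega_{R+1}}|v|\le1/\lambda\Big)\le C\lambda^{d/(N-d-1)}\ln\lambda=O(\lambda^\delta)$$

for large $N$. Shift this symmetric set by $\lambda h^\varepsilon$, and use $B_\rho\ge B_{R+1}$ and Eq. (21). This completes the proof of Eq. (8) for $\langle T\rangle$. The Appendix extends it to $\langle\mathcal T\rangle$.

### B. Exact dependence on the bias

Now fix $E$. We make a change of variables that maps the biased problem onto the unbiased one. Apply the Cameron–Martin formula with the shift $\lambda h^\varepsilon$, and translate the remaining field together with the ridge:

$$v=\lambda h^\varepsilon+w_\varepsilon,\qquad w_\varepsilon(x)=w(x-\varepsilon\gamma e_1),$$

where $e_1$ is the unit vector along the bias. By homogeneity, $w$ can be sampled from the original Gaussian law, with the weight $e^{-\Xi}$, where

$$\Xi=\lambda(h^\varepsilon,w_\varepsilon)+\tfrac12\lambda^2\|h^\varepsilon\|^2 .$$

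Decompose $w=\zeta h_0+w^\perp$ with $\zeta=Z(w)/F_*$. The normal variable $\zeta$ has variance $1/F_*$ and is independent of $w^\perp$. Let $\tau$ be the largest magnitude of the tangential gradient of $w$ on the sphere $r=R$. The gradient of $h_0$ vanishes on this sphere and at the origin. Hence $\tau$, $\partial_rw(R\theta)$ and $\partial_1w(0)$ depend only on $w^\perp$.

Put $M=\lambda^{1/(2d+4)}$. We first show that $\langle e^{\lambda\Delta V}\rangle$ is dominated by the fields that satisfy

$$|\zeta|\le M,\qquad|w^\perp|_2\le M\ \text{ on }\Omega_{\rho+1},\qquad\tau\le1/M.\tag{25}$$

If one of the first two conditions fails, then $|v-\lambda h_0|_2\ge cM$ on $\Omega_{\rho+2}$. Every decomposition $v=g+\lambda h$ with $g\in\mathcal A$ then has $\lambda\|h-h_0\|\ge cM$.

If only the third condition fails, start from the point where the tangential gradient is largest, and move a distance $cM^{-2}$ along this gradient. Since $|w|_2\le CM$, we reach a cap of radius $cM^{-2}$ on which $w$ exceeds its minimum over the sphere by $cM^{-3}$. Therefore $\int w\,d\theta-\min_\theta w\ge cM^{-2d-1}$. By Eq. (14), $\lambda^2\omega\ge cM^3-CM^2$.

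In both cases Eq. (17), or the bound following it, allows $\Lambda=\frac12F_*\lambda^2-cM^2$ in Eq. (24). By Eq. (8), the fields that violate (25) contribute a fraction at most $e^{-cM^2}$ of $\langle e^{\lambda\Delta V}\rangle$.

For the remaining fields we apply Eqs. (14) and (15) with $f=\varepsilon(k_1-x_1)+\varepsilon^2k_2+w_\varepsilon/\lambda$. We have $w_\varepsilon=w-\varepsilon\gamma\,\partial_1w+O(M/\lambda^2)$. Equations (18) and (20) then give

$$\lambda^2m=\lambda^2h_0(R)+\lambda w+\frac{(\partial_rw)^2}{2a}+\frac{a\gamma^2E^2}{2d}-\gamma E(\partial_1w-\theta_1\partial_rw)+O\Big(\frac{M^3}\lambda\Big).$$

The combination $\partial_1w-\theta_1\partial_rw$ is a tangential derivative, so it is $O(1/M)$. This cancellation is the reason for translating $w$. Subtracting the potential at the origin, we find, uniformly under (25),

$$\lambda\Delta V=F_*\lambda^2+Y+o(1),\qquad Y=\lambda F_*\zeta+J+\gamma E\,\partial_1w(0)+\frac{a\gamma^2E^2}{2d},\tag{26}$$

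where

$$J=\min_\theta\Big\{\lambda[w^\perp(R\theta)-w^\perp(0)]+\frac{[\partial_rw^\perp(R\theta)]^2}{2a}\Big\}$$

does not depend on $E$.

The linear term of the weight is

$$\lambda(h^\varepsilon,w_\varepsilon)=\lambda Z(w)-\gamma EZ(\partial_1w)+E\int\theta_1(\beta w+\gamma\partial_rw)\,d\theta+O(M/\lambda).$$

The same tangential derivative appears here, and $\int\theta_1w\,d\theta=O(\tau)$. So this term equals $\lambda F_*\zeta+\gamma E\,\partial_1w(0)+o(1)$. With Eq. (19), we obtain

$$\Xi=\tfrac12F_*\lambda^2+\tfrac12\chi E^2+Y-J+o(1).\tag{27}$$

In $\lambda\Delta V-\Xi$ the variable $Y$ cancels. This proves Eq. (6), with

$$\mathcal N(\lambda)=\big\langle e^J\,\mathbf 1\{|w^\perp|_2\le M,\ \tau\le1/M\}\big\rangle .$$

The estimate $\ln\mathcal N=O(\lambda^\delta)$ follows from Eq. (8) at $E=0$.

For the tail, take $u=F_*\lambda$. Since $\mathbf 1\{\Delta V\ge u\}\le e^{\lambda(\Delta V-u)}$, the fields that violate (25) are again negligible. For the others, the event $\Delta V\ge u$ reads $Y\ge o(1)$.

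Given $w^\perp$, the variable $Y$ is normal with variance $\lambda^2F_*$. Its mean is $o(\lambda)$, because $Z(w^\perp)=0$ implies $J=O(\lambda\tau+M^2)$. The conditional average of $e^{-Y}$ over the event is therefore $[1+o(1)]/(\lambda\sqrt{2\pi F_*})$. Together with Eq. (27), this proves Eq. (7).

### C. Slowly decaying covariance and strong bias

If the condition on $Z(g)$ is dropped, $\mathcal A$ is symmetric. Equation (24) and the Cameron–Martin bound then give, for any $d\ge1$ and without assumptions (i) and (ii),

$$\ln\langle T\rangle=\lambda^2\sup_h\Phi(h;0,\varepsilon)+O(\lambda\ln\lambda).\tag{28}$$

Escape along the positive $x_1$ axis shows that $\sup_h\Phi\le\sup_\ell[1-\kappa(\ell)-\varepsilon\ell]$. Thus Eq. (1) is an upper bound in every dimension, up to the error in Eq. (28). For the Lorentzian this bound vanishes when $ED\ge\frac12$.

Next take $d\ge2$ and $\kappa=(1+r^2)^{-\alpha/2}$ with small $\alpha$. Repeat the argument of Sec. II A for $h-\varepsilon x_1$, using the uniform probability measure $\nu$ on the cap $\theta_1\ge1/\sqrt2$. On this cap $\mu\ge0$, so Eq. (12) applies.

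We also have $\kappa(sr)\le\max(1,s^{-\alpha})\kappa(r)$. The constant $c_\alpha=\sup_\theta\int\max(1,s^{-\alpha})\,d\nu(\theta')$ tends to 1 as $\alpha\to0$. Using the bare well $h=-\kappa$ for the lower bound, we obtain

$$\min_r\Big[\Big(1-\frac{c_\alpha}2\Big)\kappa(r)+\frac{\varepsilon r}{\sqrt2}\Big]\le\frac12-\sup_h\Phi\le\min_{r\le\rho}\,[\kappa(r)+\varepsilon r].$$

If $c_\alpha<2$, $E>0$ is fixed and $\lambda\le\rho\le\lambda^n$, Eq. (28) gives, for small $D$,

$$c\,(ED)^{\frac\alpha{\alpha+1}}\le\tfrac12-D^2\ln\langle T\rangle\le C\,(ED)^{\frac\alpha{\alpha+1}}.\tag{29}$$

In this regime the bias reduces the MET exponentially, with the exponent $\alpha/(\alpha+1)$ found for $d=1$ in Ref. [5].

## IV. Summary and Discussion

Under assumptions (i) and (ii), the exponential reduction of the MET found in one dimension is absent for $d\ge2$. A fixed bias multiplies both the MET and the barrier tail by $e^{-\chi E^2/2}$. The dominant trap is closed on all sides, so at first order the bias raises the upstream part of the ridge as much as it lowers the downstream part.

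The sign of the second-order effect is best seen by rewriting Eq. (5) as

$$\chi=\frac1d\left[\frac{R^2}p-\frac{(p-qR)^2}{p\,(pA+q^2)}\right].$$

The first term is the cost of leveling the tilted ridge. The second is the gain from moving the ridge relative to the well. For the planar Lorentzian the ridge moves upstream, and the gain exceeds the cost.

By Eq. (8) and Sec. III C, the escape time in that case is nonmonotonic in the bias. It first grows with $E$, and its leading $1/D^2$ exponent vanishes once $ED\ge\frac12$. Bias-enhanced trapping is familiar from dead ends of percolation clusters [13]. Here it arises in a smooth Gaussian landscape.

Several questions remain open. We have bounded the bias-independent factor $\mathcal N$ but not evaluated it. The exact ratio is proved for the barrier tail and the Kramers time, while for $\mathcal T$ we have only Eq. (8). The crossover between Eqs. (29) and (6) at intermediate $\alpha\le\alpha_c$ is unknown. For nonmonotonic covariances Eq. (28) holds, but we have not determined the optimal shape of the ridge.

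## Appendix: Mean exit time

For $\rho>1$ and $\rho,E\le D^{-n}$, we show that, as $D\to0$,

$$D^{C}\langle e^{B_\rho[V]/D}\rangle\le\langle\mathcal T\rangle\le D^{-C}\langle e^{B_{3\rho}[V]/D}\rangle.\tag{A1}$$

The argument adapts the path method of Ref. [14]. Put $G=1+\max_{\Omega_{6\rho}}|\nabla V|$, $\ell=D/G$ and $N=\rho/\ell$. The process is reversible with respect to $d\pi=e^{-V/D}dx$, and its Dirichlet form is $\mathcal D(f)=D\int|\nabla f|^2d\pi$. The density of $\pi$ changes by at most a factor $e$ over a distance $\ell$.

*Lower bound.* Write $B=B_\rho[V]$. If $B\ge2D$, let $W$ be the component of $\{V<V(0)+B\}$ that contains the origin. Otherwise let $W=\Omega_{2\ell}$. In both cases $\Omega_{2\ell}\subset W\subset\Omega_\rho$.

The function $f=\min\{1,\mathrm{dist}(x,W^c)/\ell\}$ equals 1 on $\Omega_\ell$, and

$$\mathcal D(f)\le CD\ell^{-2}\rho^de^{-[V(0)+B]/D}.$$

Let $\mathsf G$ be the Green operator of the process killed on $\partial\Omega_\rho$. The mean exit time from $x$ is $(\mathsf G1)(x)\ge(\mathsf G\mathbf 1_{\Omega_\ell})(x)$. The Cauchy–Schwarz inequality for $\mathcal D$, applied to $f$ and $\mathsf G\mathbf 1_{\Omega_\ell}$, gives $\pi(\Omega_\ell)^2\le\mathcal D(f)\int_{\Omega_\ell}\mathsf G1\,d\pi$. Hence $\mathcal T\ge cN^{-C}e^{B/D}$.

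*Upper bound.* Let $H=\max_{|y|\le\rho}B_{3\rho}[V(y+\cdot)]$, and partition space into cubes of side $\ell$. Any cube $Q$ that meets $\Omega_\rho$ is joined to a cube outside $\Omega_\rho$ by a chain of at most $CN^d$ distinct touching cubes. Along this chain $V\le\max_QV+H+CD$.

Let $f$ vanish outside $\Omega_\rho$. The Poincaré inequality on the threefold enlarged cubes of the chain gives

$$\int_Qf^2d\pi\le CN^d\ell^2e^{H/D}\int|\nabla f|^2d\pi .$$

Summing over $Q$, we find that the lowest Dirichlet eigenvalue satisfies $\lambda_1\ge cN^{-2d}e^{-H/D}$. The $L^2(\pi)$ decay of the semigroup bounds the survival probability at time $t$ by $e^{CN-\lambda_1t}$. Therefore $\mathcal T\le CN^Ce^{H/D}$.

The barrier is $2G$-Lipschitz in $y$, so

$$e^{H/D}\le C\ell^{-d}\int_{\Omega_\rho}e^{B_{3\rho}[V(y+\cdot)]/D}\,dy .$$

The law of the integrand does not depend on $y$.

*Averaging.* On the event $G\le D^{-n-2}$, the number $N$ is bounded by a power of $1/D$. On the complementary event, $\mathcal T$ and $e^{B/D}$ are at most $e^{C\rho G/D}$. Since $\mathrm{Prob}(G>b)\le e^{-cb^2}$ for $b\ge D^{-n-2}$, this event contributes $o(1)$ to both averages. As $\langle e^{B/D}\rangle\ge1$, Eq. (A1) follows.
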